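\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{defn}[subsection]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}

\title{An Output-Polynomial Algorithm for Zeta Functions of Nondegenerate Toric Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the zeta function of a nondegenerate hypersurface in a torus over a finite field of characteristic $p$. The expected running time is polynomial in $p$, in the size of the sparse input, and in the normalized volume of the Newton polytope, which is the degree of the output. The exponent does not depend on the dimension or on the number of monomials, and no prime is excluded. The Frobenius matrix is recovered from the contiguity relations of the GKZ hypergeometric system by a quantitative uniqueness theorem, so no initial fiber is needed. We also compute any coefficient of the $k$-th power of an arbitrary Laurent polynomial over $\Q$ in deterministic time polynomial in $k$, the input size and the normalized volume.
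\end{abstract}

\maketitle

\section*{Introduction}

\subsection{The zeta function of a toric hypersurface}
Let $q=p^a$ and $n\geq1$. Let
\[g=\sum_{j=1}^N\bar\lambda_j\mathbf x^{\mathbf m_j}\in\F_q[x_1^{\pm1},\ldots,x_n^{\pm1}],\qquad\bar\lambda_j\neq0,\]
be a Laurent polynomial whose Newton polytope $\Delta$ has dimension $n$. Put $V=n!\operatorname{vol}(\Delta)$, and let $X\subset\mathbb G_m^n$ be the zero locus of $g$. For a face $\tau$ of $\Delta$, let $g_\tau$ be the sum of the terms with exponent in $\tau$. One calls $g$ \emph{nondegenerate} if for every face $\tau$, including $\Delta$ itself, $g_\tau$ and its partial derivatives have no common zero in $(\overline\F_q^\ast)^n$. The following theorem is due to Adolphson and Sperber \cite{AS89}; see also \cite[\S1]{SV13}.

\begin{thm}\label{AS}
If $g$ is nondegenerate, then
\[Z(X,qT)=Z(\mathbb G_m^n,T)\,P(T)^{(-1)^n},\]
where $P(T)\in1+T\Z[T]$ has degree $V$, and its reciprocal roots have absolute value at most $q^{n+1}$.
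\end{thm}

Computing the zeta function therefore means computing $P(T)$. The input is a defining polynomial of $\F_q$ and the list of pairs $(\bar\lambda_j,\mathbf m_j)$, with the exponents in binary. We write $s$ for its bit size. The problem studied here is whether $P(T)$ can be found in time $(psV)^{O(1)}$. For fixed $p$, this asks for an algorithm that is polynomial in the combined size of its input and its output.

\subsection{Earlier algorithms}
The algorithms of Lauder--Wan \cite{LW08} and Harvey \cite{Har15} apply to every hypersurface, but the exponent in their running time grows linearly with $n$. Castryck--Denef--Vercauteren \cite{CDV06} treated nondegenerate curves. Sperber--Voight \cite{SV13} singled out time polynomial in the output size as the best possible goal. They reached it for $p\geq5$ when $n$ and $N$ are both fixed, and their bound contains the factor $V^{N+5}$. They also observed that the problem is NP-hard in terms of the sparse input size alone. Costa--Harvey--Kedlaya \cite{CHK19} gave a practical method based on linear algebra on the lattice points of $n\Delta$.

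An exponent independent of the dimension was obtained by Lauder \cite{Lau04} for generic projective hypersurfaces of degree $D$ prime to $p$. His deformation method, improved in \cite{PT15,Tui19}, takes time $(paD^n)^{O(1)}$. Two obstacles separate it from the bound $(psV)^{O(1)}$. First, it starts from a diagonal hypersurface, whose Frobenius matrix is explicit. Tuitman \cite[\S3]{Tui19} raised the problem of replacing this initial fiber in the toric case. Second, Griffiths--Dwork reduction works with the lattice points of $n\Delta$, and there are at least $\binom{2n}{n}$ of these however small $V$ is. For example, if $g_0,\ldots,g_n$ are generic polynomials of degree $D$ in one variable, then
\[g_0(y)+x_1g_1(y)+\cdots+x_{n-1}g_{n-1}(y)+\frac{g_n(y)}{x_1\cdots x_{n-1}}\]
has $V=n^2D$, while all the bounds above are at least exponential in $n$.

\subsection{The main theorem}
We remove both obstacles.

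\begin{thm}\label{main}
There is a Las Vegas algorithm which, given a nondegenerate Laurent polynomial $g$ over a finite field of any characteristic $p$, in any number of variables, computes $P(T)$ in an expected number $(psV)^{O(1)}$ of bit operations. The constant in the exponent is absolute.
\end{thm}

The output is always correct, and randomness affects only the running time. We have not tried to optimize the exponent, and we make no claim for degenerate $g$.

We keep $g$ fixed and vary the parameter $\gamma$ of the associated GKZ system. The Frobenius matrix is analytic in $\gamma$, by Dwork's Boyarsky principle \cite{Dw83,Dw90}, and the contiguity relations give difference equations for it. We prove that every approximate polynomial solution of these equations, on a few random planes through the origin, is close to a multiple of Frobenius. Finding Frobenius then becomes a problem of linear algebra. Baldassarri--Cailotto \cite{BC04} used such difference equations to study the Frobenius matrix of the Gauss hypergeometric equation. For differential equations, overconvergence has been used to find unknown Frobenius constants empirically \cite{COS21,Ked22}. What we add is a uniqueness theorem with polynomially bounded loss of precision.

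\subsection{Further results on contiguity relations}
The contiguity matrices have size $V$, and we must compute them without listing the lattice points of $n\Delta$. Our algorithm for this is deterministic (Proposition \ref{contiguity}). It has the following consequence, in which no nondegeneracy is assumed.

\begin{thm}\label{powers}
Let $g$ be a Laurent polynomial over $\Q$ whose Newton polytope is full-dimensional of normalized volume $V$. Given $k\geq0$ and $\mathbf m\in\Z^n$, the coefficient of $\mathbf x^{\mathbf m}$ in $g^k$ can be computed deterministically in time $(ksV)^{O(1)}$, where $s$ is the sparse size of $(g,\mathbf m)$.
\end{thm}

These coefficients are the hypergeometric polynomials of Saito--Sturmfels--Takayama \cite{SST99}. Evaluating them through contiguity relations is the holonomic gradient method. There the relations are found from Gr\"obner bases or Macaulay matrices \cite{OT15}, or from closed formulas in special cases \cite{TGKT20}. Harvey \cite{Har15} gave recurrences for the coefficients of powers of dense polynomials.

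Section \ref{sec1} introduces the contiguity matrices and bounds their heights. Section \ref{sec2} computes them by adding one monomial at a time, and proves Theorem \ref{powers}. In Section \ref{sec3} we construct the Frobenius matrix as a function of $\gamma$. Section \ref{sec4} contains the uniqueness theorem and the proof of Theorem \ref{main}.

\section{Contiguity matrices}\label{sec1}

\subsection{Definition of $C_u(\gamma)$}\label{setting}
Put $d=n+1$ and $w_j=(1,\mathbf m_j)\in\Z^d$. Let $\delta$ be the cone generated by the $w_j$, and let $M=\delta\cap\Z^d$. The \emph{degree} of $u=(u_0,\ldots,u_n)$ is $|u|=u_0$. Let $R$ be a field, the ring of Witt vectors of a finite field, or a quotient of the latter. Let $S=R[M]$, with monomials $t^u$, and let $S_{\leq k}$ be its part of degree at most $k$. For $\lambda_j\in R$ put
\[f=\sum_{j=1}^N\lambda_jt^{w_j},\qquad\theta_i=t_i\partial_{t_i},\qquad f_i=\theta_if,\qquad D_i=\theta_i+f_i\qquad(0\leq i\leq n).\]
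The operators $D_i$ commute, and $t^uD_i=(D_i-u_i)t^u$. For a linear form $\ell$ we abbreviate $\ell(D_0,\ldots,D_n)$ to $\ell(D)$, and we put $f_\ell=\sum_j\ell(w_j)\lambda_jt^{w_j}$.

We call $f$ \emph{nondegenerate} if $f_0,\ldots,f_n$ have no common zero on $\Proj S$. Decomposing $\Proj S$ into torus orbits, one recovers the condition of the introduction for $f=t_0g$. Assume that it holds. Over a field, $S$ is Cohen--Macaulay \cite{Hoc72}. It follows that $S$ is free of rank $V$ over $R[f_0,\ldots,f_n]$, and that $J=S/(f_0,\ldots,f_n)$ is free over $R$ and vanishes in degrees above $n$ (see \cite{Kou76,AS89}).

A \emph{monomial basis} is a set $B\subset M$ whose monomials form a basis of $J$. Its only element of degree zero is $0$. By induction on the degree, every $h\in S_{\leq k}$ has a unique expansion
\begin{equation}\label{expansion}
h=\sum_{b\in B}Q_b(D_0,\ldots,D_n)\,t^b,\qquad\deg Q_b\leq k-|b|.
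\end{equation}
We write $[h]_\gamma$ for the column vector $(Q_b(-\gamma))_{b\in B}$. It is the class of $h$ in $S/\sum_i(D_i+\gamma_i)S$, and it is polynomial in $\gamma$. For $u\in M$, the \emph{contiguity matrix} $C_u(\gamma)$ is the matrix with columns $[t^{u+b}]_\gamma$, $b\in B$. We have
\begin{equation}\label{rules}
[D_ih]_\gamma=-\gamma_i[h]_\gamma,\qquad[t^uh]_\gamma=C_u(\gamma)[h]_{\gamma+u},\qquad C_{u+u'}(\gamma)=C_u(\gamma)C_{u'}(\gamma+u).
\end{equation}

The \emph{facet forms} of $\delta$ are the primitive integral linear forms that are nonnegative on $\delta$ and vanish on a facet. For $u\in M$ and $u'\in u+M$, put
\[\beta_{u,u'}(\gamma)=\prod_\ell\ \prod_{\ell(u)\leq k<\ell(u')}\bigl(\ell(\gamma)+k\bigr),\]
where $\ell$ runs over the facet forms. The next lemma goes back to Dwork \cite{Dw90} and Saito \cite{Sai92}. We prove it by crossing one lattice level of one facet at a time, as Liu--Zhang \cite[\S4]{LZ26} do for the $p$-adic GKZ complex.

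\begin{lem}\label{facet}
Let $u\in M$ and $u'\in u+M$.
\begin{itemize}
\item[(i)] We have $\beta_{u,u'}C_u=C_{u'}U$ for a matrix $U$ of polynomials in $\gamma$. In particular, $C_u(\gamma)$ is invertible whenever $\beta_{0,u}(\gamma)$ is.
\item[(ii)] We have $\prod_\ell f_\ell^{\ell(u)}\in t^uS$ and $\sum_\ell\ell(u)\leq V|u|$.
\end{itemize}
\end{lem}
\begin{proof}
The ideal $t^uS$ is spanned by the monomials $t^z$ with $\ell(z)\geq\ell(u)$ for every facet form $\ell$. If $\ell(z)\geq k$, then
\[(\ell(D)-k)t^z=(\ell(z)-k)t^z+f_\ell t^z\]
involves only exponents on which $\ell\geq k+1$, and no other facet form decreases. Hence $\beta_{u,u'}(-D)$ maps $t^uS$ into $t^{u'}S$. Now (i) follows from \eqref{rules}. Multiplication by $f_\ell$ also raises $\ell$, which gives the first part of (ii).

The polytope $\Delta$ is the union of the pyramids with apex $\mathbf m_j$ over its facets. The pyramid over the facet of $\ell$ has normalized volume at least $\ell(w_j)$. So $\sum_\ell\ell(w_j)\leq V$, and the second part of (ii) follows by linearity.
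\end{proof}

\subsection{Polyhedral computations}\label{polyhedral}
From now on, \emph{polynomial} means bounded by a fixed polynomial in $V$, the size of the input, and any further quantities that we name.

Number the $w_j$ so that $w_1,\ldots,w_d$ are linearly independent. For $d\leq j\leq N$, let $\delta_j$ be the cone generated by $w_1,\ldots,w_j$, and let $M_j=\delta_j\cap\Z^d$. Joining each new vector to the boundary simplices visible from it gives a triangulation of $\delta_j$ with at most $V$ maximal cones, in polynomial time. From it we read off the facet forms, of which there are at most $dV$.

Let $\cH_j$ consist of $w_1,\ldots,w_j$ and the nonzero lattice points in the half-open parallelepipeds of the maximal cones. These points are found by Smith normal form. The set $\cH_j$ has at most $N+V$ elements, all of degree at most $d$. Locating $u\in M_j$ in the triangulation expresses it as a sum of at most $|u|$ elements of $\cH_j$.

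Put $\omega=w_1+\cdots+w_d$. It lies in the interior of every $\delta_j$. By Cramer's rule, the coordinates of each $w_j$ in the basis $w_1,\ldots,w_d$ have absolute value at most $V$. Therefore
\begin{equation}\label{deep}
V|u|\,\omega\pm u\in M_d\qquad(u\in M).
\end{equation}

\subsection{Heights}
Let $K$ be a number field, given by a monic integral polynomial which is part of the input. The height of a finite family $(z_i)$ in $K$ is $\sum_\nu n_\nu\log\max(1,\max_i|z_i|_\nu)$, where $\nu$ runs over the places of $K$ and $n_\nu=[K_\nu:\Q_\nu]/[K:\Q]$. Elements of polynomial height have polynomial bit size, and linear algebra over $K$ takes polynomial time.

We use two facts about the resultant $\Res$ of $d$ generic linear combinations of $t^{w_1},\ldots,t^{w_N}$. It is an integral polynomial of degree at most $dV$ that vanishes exactly when the $d$ forms have a common zero on $\Proj S$ \cite[Chapter 8]{GKZ94}. Its coefficients have absolute value at most $N^{dV}$ \cite{Som04}.

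\begin{lem}\label{height}
Let $f$ be nondegenerate over $K$, let $B$ be any monomial basis, and let $\gamma\in K^d$. The coordinates of the vectors $[t^u]_\gamma$ with $|u|\leq e$ have height polynomial in $e$, $V$ and the size of $(f,\gamma)$.
\end{lem}
\begin{proof}
Call a family \emph{small} if its height satisfies a bound of this kind. The property survives products of polynomially many terms, sums of exponentially many terms, and division by one small nonzero element. Thus the polynomials
\[\Res_j(z)=\Res(f_0-z_0t^{w_j},\ldots,f_n-z_nt^{w_j})\big/\Res(f_0,\ldots,f_n)\]
have small coefficients, and their constant term is $1$. Measure a polynomial by the sum of the absolute values of its coefficients at an archimedean place, and by their maximum at a finite place. Let $c_\nu\geq1$ be the largest such norm of the $\Res_j$ at $\nu$. Then $\sum_\nu n_\nu\log c_\nu$ is polynomial, and every zero of $\Res_j$ satisfies $\max_i|z_i|_\nu\geq c_\nu^{-1}$.

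Let $\xi$ be a $\overline K_\nu$-point of $\operatorname{Spec}S$ other than the vertex, and choose $j$ with $|t^{w_j}(\xi)|_\nu$ maximal. The numbers $z_i=f_i(\xi)/t^{w_j}(\xi)$ form a zero of $\Res_j$. A positive multiple of any $u\in M$ is a sum of vectors $w_k$. Hence
\[|t^u(\xi)|_\nu\leq|t^{w_j}(\xi)|_\nu^{|u|}\leq\bigl(c_\nu\max_i|f_i(\xi)|_\nu\bigr)^{|u|}.\]
Let $\Tr$ be the trace from $S$ to $K[f_0,\ldots,f_n]$. Each value of $\Tr(t^u)$ is a sum of $V$ values of $t^u$ on a fiber. So this polynomial is bounded on the unit polydisc by $c_\nu^{|u|}$, times $V$ at archimedean places, and the same bound holds for its coefficients. The polynomials $\Tr(t^u)$ with $|u|\leq e+2d$ therefore form a small family.

Write $t^u=\sum_bQ_{u,b}(f_0,\ldots,f_n)t^b$. The discriminant $\det(\Tr t^{b+b'})$ is nonzero, because $S$ is a domain of characteristic zero. By Cramer's rule, its product with $Q_{u,b}$ is a $V\times V$ determinant of traces. Gauss's lemma and Gelfond's inequality \cite[\S1.6]{BG06} now show that the $Q_{u,b}$ with $|u|\leq e$ form a small family.

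The linear map $\varrho(t^u)=t^u-\sum_bQ_{u,b}(D)t^b$ lowers the degree. It has a small matrix on $S_{\leq e}$, a space of dimension at most $2^{d+e}V$. We conclude by iterating the identity $[t^u]_\gamma=(Q_{u,b}(-\gamma))_b+[\varrho(t^u)]_\gamma$ at most $e+1$ times.
\end{proof}

\section{Computation of the contiguity matrices}\label{sec2}

In this section $R=K$ is a number field. We call $f$ \emph{admissible} if, for each $j$ with $d\leq j\leq N$, the partial sum $f^{(j)}=\sum_{i\leq j}\lambda_it^{w_i}$ is nondegenerate as an element of $K[M_j]$.

\begin{prop}\label{contiguity}
The following tasks can be done in deterministic polynomial time.
\begin{itemize}
\item[(i)] Decide whether $f$ is admissible. Given $V+1$ distinct candidates for each $\lambda_j$, select candidates that make $f$ admissible.
\item[(ii)] For admissible $f$, find a monomial basis $B$. Given $u\in M$ and $\gamma\in K^d$, compute $C_u(\gamma)$ in this basis, in time polynomial also in $|u|$.
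\end{itemize}
\end{prop}

\subsection{Tables}\label{tables}
We call $\gamma\in K^d$ \emph{general} if none of the nonzero linear forms
\begin{equation}\label{forms}
\ell,\qquad\ell'(\omega)\ell-\ell(\omega)\ell'
\end{equation}
takes an integral value at $\gamma$, where $\ell\neq\ell'$ run over the facet forms of each $\delta_j$. Fix a general $\gamma$. The \emph{table} of a nondegenerate $f^{(j)}$ consists of a monomial basis and the matrices
\[C_u(\gamma+x\omega),\qquad u\in\cH_j\cup\{\omega\}.\]
Their entries are polynomials of degree less than $2d$ in one variable $x$. By Lemma \ref{height} and interpolation, a table has polynomial size.

Thus a table describes the difference system on a single line. The next lemma shows that it determines the system on the parallel lines. This is similar in spirit to the isomonodromy transformations of Borodin \cite{Bor04}.

\begin{lem}\label{read}
Given the table of $f^{(j)}$, elements $u,z\in M_j$ and $k\in\Z$, one can compute $[t^u]_{\gamma+k\omega+z}$ in time polynomial in $|u|$, $|z|$ and $|k|$.
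\end{lem}
\begin{proof}
We drop the index $j$. By \eqref{rules} and Lemma \ref{facet},
\[[t^u]_{\gamma+k\omega+z}=C_z(\gamma+k\omega)^{-1}[t^{u+z}]_{\gamma+k\omega}.\]
So it suffices to compute the vectors $h_u=[t^u]_{\gamma+x\omega}\in K[x]^B$. In the rest of the proof, all functions of $\gamma$ are evaluated at $\gamma+x\omega$.

Give $x^i$ times the $b$-th basis vector of $K[x]^B$ the weight $i+|b|$. An element of weight at most $e$ has a \emph{leading vector} in weight $e$, formed by its coefficients of that weight. We view it in the algebra
\[\mathcal A=S/(f_0+\omega_0,\ldots,f_n+\omega_n),\]
which has basis $B$. Taking terms of top degree in \eqref{expansion}, we see that $C_u$ raises weights by at most $|u|$ and multiplies leading vectors by $t^u$. In $\mathcal A$ we have $f_\ell=-\ell(\omega)\neq0$ for every facet form $\ell$, so $t^u$ is a unit by Lemma \ref{facet}(ii). Hence $C_u$ raises the weight of every nonzero element by exactly $|u|$.

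Put $u'=V|u|\omega$, which lies in $u+M$ by \eqref{deep}. We claim that
\begin{equation}\label{line}
\bigl\{h\in K[x]^B\text{ of weight at most }|u|\ :\ \beta_{u,u'}h\in C_{u'}K[x]^B\bigr\}=K\,h_u.
\end{equation}
The left side contains $h_u$ by Lemma \ref{facet}(i). Conversely, let $h$ belong to it. Then $\beta_{u,u'}h$ and $\beta_{0,u}h$ both lie in $C_uK[x]^B$. The roots of these two polynomials are numbers $-(\ell(\gamma)+k)/\ell(\omega)$ attached to disjoint sets of pairs $(\ell,k)$. As $\gamma$ is general, the polynomials are coprime. So $h=C_uh'$ for some $h'$ of weight zero, which proves \eqref{line}.

The matrix $C_{u'}$ is a product of $V|u|$ shifts of $C_\omega$, and $\beta_{u,u'}$ has degree at most $V|u'|$. So \eqref{line} determines $h_u$ up to a scalar through a linear system of polynomial size. The scalar is fixed by the leading vector $t^u\in\mathcal A$. To find that vector, write $u$ as a sum of elements of $\cH$ and multiply the leading coefficients of the corresponding matrices of the table.
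\end{proof}

\begin{lem}\label{step}
Suppose that $f^{(j)}$ is nondegenerate. Then $f^{(j+1)}$ is degenerate for at most $V$ values of $\lambda_{j+1}$. Given the table of $f^{(j)}$ and $\lambda_{j+1}$, one can decide in polynomial time whether $f^{(j+1)}$ is nondegenerate, and if so compute its table.
\end{lem}
\begin{proof}
Write $f=f^{(j)}$ and $f'=f^{(j+1)}=f+\lambda t^w$. A prime marks the objects attached to $f'$, so that $S\subseteq S'$. Let $w^\perp$ be the space of linear forms vanishing at $w$. For $\ell\in w^\perp$ we have $f'_\ell=f_\ell$ and $\ell(D')=\ell(D)$.

\smallskip
\textbf{Claim 1.} At most $V$ values of $\lambda$ make $f'$ degenerate.

Let $Z\subset\Proj S'$ be the common zero locus of the $f_\ell$ with $\ell\in w^\perp$. A zero of $t^w$ lies on the orbit of a face $\tau$ that does not contain $w$. Then $\tau$ is a face of $\delta_j$, and $w$ is not in its linear span. So every linear form agrees on $\tau$ with an element of $w^\perp$. Since $f$ is nondegenerate, this orbit does not meet $Z$. Thus $t^w$ has no zero on $Z$, and $Z$ is finite. By B\'ezout's theorem, $-f/t^w$ takes at most $V$ values on $Z$. These are the values of $\lambda$ for which $f'$ is degenerate.

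\smallskip
Fix $\tilde\gamma=\gamma+i\omega$ with $0\leq i<2d$, and put
\[I=\sum_{\ell\in w^\perp}\ell(D+\tilde\gamma)S'.\]
This space does not depend on $\lambda$. So we may study it by applying \eqref{expansion} with any value of $\lambda$ for which $f'$ is nondegenerate. We find that $h\in I$ if and only if $[h]'_{\tilde\gamma+xw}$ vanishes identically in $x$, and that
\begin{equation}\label{strict}
I\cap S'_{\leq k}=\sum_{\ell\in w^\perp}\ell(D+\tilde\gamma)S'_{\leq k-1}.
\end{equation}
Put $z=2dV\omega$. By \eqref{deep} we have $t^zS'_{\leq2d}\subset S$. Define
\[\Theta:S'_{\leq2d}\longrightarrow K[x]^B,\qquad\Theta(h)=[t^zh]_{\tilde\gamma-z+xw},\]
where the class is taken with respect to $f$.

\smallskip
\textbf{Claim 2.} The kernel of $\Theta$ is $I\cap S'_{\leq2d}$.

We have $\Theta(h)=0$ if and only if $t^zh\in\sum_{\ell\in w^\perp}\ell(D+\tilde\gamma-z)S$. By \eqref{strict}, this holds for $h\in I\cap S'_{\leq2d}$. Conversely, suppose that it holds. For a value of $\lambda$ that makes $f'$ nondegenerate, we get
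\[0=[t^zh]'_{\tilde\gamma-z+xw}=C'_z(\tilde\gamma-z+xw)\,[h]'_{\tilde\gamma+xw}.\]
The matrix is invertible at $x=0$, because $\gamma$ is general. Hence $h\in I$.

\smallskip
Now return to the given $\lambda$, and put $\partial=D'_0+\tilde\gamma_0$.

\smallskip
\textbf{Claim 3.} For $k+|u|\leq2d$, one can compute $\Theta(\partial^kt^u)$ in polynomial time.

For an integer $x\geq0$ we have $xw+Vx\omega\in M_j$. So Lemma \ref{read} gives the value of $\Theta(t^u)$ at $x$, and interpolation gives $\Theta(t^u)$. Put $\partial_0=D_0+\tilde\gamma_0$. Since $|w|=1$, we have $\Theta(\partial_0h)=-x\Theta(h)$ and $t^w\partial_0=(\partial_0-1)t^w$. The second relation expresses $\partial^kt^u=(\partial_0+\lambda t^w)^kt^u$ as a linear combination of the elements $\partial_0^{k_1}t^{u+k_2w}$ with $k_1+k_2\leq k$. This proves the claim.

\smallskip
By \eqref{strict}, the part of degree $k$ of $J'=S'/(f'_0,\ldots,f'_n)$ is
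\[J'_k=S'_{\leq k}\big/\bigl(S'_{\leq k-1}+\partial S'_{\leq k-1}+I\cap S'_{\leq k}\bigr).\]
Its dimension is at most $V$ for every $\lambda$. Indeed, it is a quotient of a graded piece of $S'/(f_\ell:\ell\in w^\perp)$, and this ring is free of rank at most $V$ over a polynomial ring in one variable.

We choose monomial bases $B'_k$ of $J'_k$ for $k<2d$ by induction, starting with $B'_0=\{0\}$. Modulo $I$, the space $S'_{\leq k-1}+\partial S'_{\leq k-1}$ is spanned by the elements $\partial^lt^b$ with $b\in B'_0\cup\cdots\cup B'_{k-1}$ and $l+|b|\leq k$. The space $J'_k$ is spanned by the monomials $t^{u+b}$ of degree $k$, where $u\in\cH_{j+1}$ and $b$ has already been chosen. Claims 2 and 3 give all linear relations modulo $I$ among these polynomially many elements. So we can select $B'_k$ greedily in a fixed order. The result does not depend on $\tilde\gamma$.

Since $S'$ is generated in degrees at most $d$, the polynomial $f'$ is nondegenerate if and only if $B'_k$ is empty for $d\leq k<2d$. In that case let $B'=\bigcup_kB'_k$. For $|u|<2d$ we solve the linear system
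\[\Theta(t^u)=\sum_{b\in B',\ l+|b|\leq|u|}c_{l,b}\,\Theta(\partial^lt^b),\]
and Claim 2 gives $[t^u]'_{\tilde\gamma}=(c_{0,b})_b$. We do this for the monomials that occur in the table of $f'$, and for $0\leq i<2d$. Interpolation in $i$ produces the table.
\end{proof}

\begin{proof}[Proof of Proposition \ref{contiguity}]
First let $\gamma$ be general. The polynomial $f^{(d)}$ is nondegenerate exactly when $\lambda_1\cdots\lambda_d\neq0$. The lattice points of the half-open parallelepiped spanned by $w_1,\ldots,w_d$ then form a monomial basis. If $\ell_1,\ldots,\ell_d$ is the basis dual to $w_1,\ldots,w_d$, we have
\[[t^{u+w_i}]_\gamma=-\lambda_i^{-1}\ell_i(u+\gamma)\,[t^u]_\gamma\]
identically in $\gamma$. This gives the table of $f^{(d)}$. Now apply Lemma \ref{step} for $j=d,\ldots,N-1$, trying the candidates for $\lambda_{j+1}$ in turn. Each step receives only the previous table, whose size is bounded by Lemma \ref{height}, so bit sizes do not accumulate. Finally, Lemma \ref{read} gives $C_u(\gamma)$.

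Now let $\gamma$ be arbitrary. There are polynomially many forms \eqref{forms}. Trying the vectors $(1,k,\ldots,k^n)$ for $k=1,2,\ldots$, we find $\eta\in\Z^d$ at which none of them vanishes. Consider the points $\gamma+\eta/k$, where the integer $k$ exceeds the absolute values of all these forms at $\eta$. Each form is integral at no more than one such point. So we can find $|u|+d$ general points on the line $\gamma+K\eta$. The basis $B$ is the same for all of them, and $C_u$ has degree less than $|u|+d$. Interpolation gives $C_u(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{powers}]
Put $f=t_0g$ and $u=(k,\mathbf m)$. If $u\notin M$, the coefficient is zero. Otherwise let $\xi(h)$ be the coefficient of $t^u$ in $\exp(f)h$. We want $k!\,\xi(1)$.

Suppose first that $f$ is admissible. The functional $\xi$ vanishes on each $(D_i-u_i)S$, so $\xi(h)=(\xi(t^b))_b\cdot[h]_{-u}$. Moreover, $\xi(t^{u+b})$ equals $1$ for $b=0$ and $0$ for the other $b\in B$. Since $\beta_{0,u}(-u)\neq0$, the matrix $C_u(-u)$ is invertible, and $\xi(1)$ is the $(0,0)$ entry of its inverse.

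In general, choose an admissible $\tilde f$ on the same vectors $w_j$. The degree bound for the resultant shows that $(1-\tau)f+\tau\tilde f$ is admissible for all but at most $NdV$ values of $\tau$. The desired coefficient is a polynomial of degree at most $k$ in $\tau$, and we obtain its value at $\tau=0$ by interpolation.
\end{proof}

\section{The Frobenius matrix}\label{sec3}

Let $g$ be nondegenerate over $\F_q$. Let $\F$ be a finite extension of $\F_q$, let $W$ be its ring of Witt vectors, and let $\sigma$ be the Frobenius automorphism of $K_0=W[1/p]$. We normalize $|p|=p^{-1}$. Take $R=W$, and let $\lambda_j$ be the Teichm\"uller lift of $\bar\lambda_j$. Fix a monomial basis $B$ for $f$. It is also a monomial basis for every conjugate $f^{\sigma^i}$.

Let $\Lambda\subseteq\Z^d$ be the lattice generated by the $w_j$. The reductions of $f_0,\ldots,f_n$ are linearly independent, so the $w_j$ span $\F_p^d$. Hence the index $m=[\Z^d:\Lambda]$ is prime to $p$.

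For a matrix of power series, $\|\cdot\|_\rho$ denotes the largest Gauss norm of an entry on the polydisc of radius $\rho$. We put
\[r=p^{1/2},\qquad r'=p^{3/4},\qquad A=9p^3(d+1).\]

\subsection{The Dwork operator}
We recall the construction of \cite{AS89}, with the variable $t_0$ rescaled so that everything is defined over $K_0$. Let $\pi$ be a root of $\sum_{l\geq0}\pi^{p^l}/p^l=0$ with $\ord\pi=1/(p-1)$. Then $\varpi=\pi^{p-1}$ is the unique root of valuation $1$ of $\sum_lz^{(p^l-1)/(p-1)}/p^l$. It lies in $\Z_p$ and can be computed by Hensel's lemma. The numbers
\[\kappa_l=\pi^{-p^l}\sum_{i\leq l}\frac{\pi^{p^i}}{p^i}=-\pi^{-p^l}\sum_{i>l}\frac{\pi^{p^i}}{p^i}\]
lie in $\Q_p$, and they satisfy $\kappa_0=1$ and $\ord\kappa_l\geq p^l-l-1$. Put
\[\hat f=\sum_{l\geq0}\kappa_lf^{\sigma^l}(t^{p^l}),\qquad\hat D_i=\theta_i+\theta_i\hat f.\]
Let $\psi$ be the $K_0$-linear operator with $\psi(t^{pu})=\varpi^{|u|}t^u$ that kills all other monomials. It has the right inverse $t^u\mapsto\varpi^{-|u|}t^{pu}$. With $\mathrm{AH}$ the Artin--Hasse exponential, the Dwork operator is
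\[\alpha=\psi\circ\prod_j\mathrm{AH}(\lambda_jt^{w_j})=\exp(-\hat f^\sigma)\circ\psi\circ\exp(\hat f).\]
It satisfies
\begin{equation}\label{commute}
\alpha\hat D_i=p\hat D_i^\sigma\alpha,\qquad\alpha\,t^{pv}=\varpi^{|v|}t^v\alpha.
\end{equation}
We write $\alpha_\nu$ for the composite of the Dwork operators of $f,f^\sigma,\ldots,f^{\sigma^{\nu-1}}$.

For $0<\rho<p$, let $L_\rho$ be the completion of $K_0[M]$ for the norm $\max_u|c_u|\rho^{|u|}$. For $1<\rho<p$, put $\rho_0=\rho$ and $\rho_{i+1}=(\rho_i/p)^{1/p}$. Then $p^{-1}\leq\rho_i<1$ for $i\geq1$, and $\rho_i<p^{-1/p}$ for $i\geq2$. The series $\mathrm{AH}$ and its inverse have integral coefficients. So $\alpha:L_{\rho_{i+1}}\to L_{\rho_i}$ has norm at most $1$ and has an isometric right inverse.

\begin{lem}\label{basis}
For $1<\rho<p$, the elements $\hat D_0^{k_0}\cdots\hat D_n^{k_n}t^b$ with $k_i\geq0$ and $b\in B$ form an orthogonal basis of $L_\rho$, with norms $\rho^{k_0+\cdots+k_n+|b|}$.
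\end{lem}
\begin{proof}
The statement holds with $f_i$ in place of $\hat D_i$, because those elements form a homogeneous $W$-basis of $W[M]$. The operator $\theta_i$ has norm at most $1$. The $l$-th term of $\theta_i\hat f$ has norm at most $\rho(\rho/p)^{p^l-1}$. So $\hat D_i-f_i$ has norm at most $c\rho$ for some $c<1$. The linear map that replaces $f_i$ by $\hat D_i$ in the basis therefore differs from the identity by an operator of norm at most $c$. It is an isometric automorphism.
\end{proof}

As in \ref{setting}, the lemma attaches to $h\in L_\rho$ a vector $\langle h\rangle_\gamma$ of power series in $\gamma$, whose Gauss norm of radius $\rho$ is at most $\|h\|$. We also obtain matrices $\hat C_u(\gamma)$, and the rules \eqref{rules} remain valid.

Dwork's trace formula \cite{AS89} reads
\[q^k\#X(\F_{q^k})-(q^k-1)^n=(q^k-1)^d\Tr(\alpha_a^k\mid L_r).\]
By Lemma \ref{basis}, the Koszul complex of the $\hat D_i$ is a resolution of $\hat H=L_r/\sum_i\hat D_iL_r$. By \eqref{commute}, the right side therefore equals $(-1)^d\Tr(\alpha_a^k\mid\hat H)$. Hence
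\begin{equation}\label{trace}
P(T)=\det(1-T\alpha_a\mid\hat H).
\end{equation}

The algorithm of Section \ref{sec2} applies to the operators $D_i$ and not to the $\hat D_i$. We compare the two by applying $\alpha$ at least twice, which also takes care of $p=2$.

\begin{lem}\label{Psi}
Let $\nu\in\{2,3\}$, and let $\hat C_v$ be attached to $f^{\sigma^\nu}$. There is an invertible matrix $\Psi_\nu(\gamma)$ of power series converging on the closed polydisc of radius $r'$, such that $\|\Psi_\nu\|_{r'}\leq1$, $\|\Psi_\nu^{-1}\|_{r'}\leq p^A$, and
\begin{equation}\label{intertwine}
\Psi_\nu(\gamma)\,C_{p^\nu v}(p^\nu\gamma)=\varpi^{(1+p+\cdots+p^{\nu-1})|v|}\,\hat C_v(\gamma)\,\Psi_\nu(\gamma+v)\qquad(v\in M).
\end{equation}
\end{lem}
\begin{proof}
Let $1<\rho<p$. We have $\rho_\nu<p^{-1/p}$, and $p^l-l-1+p^{l-1}\geq1$ for $l\geq1$. So $f-\hat f$ has norm less than $p^{-1}$ in $L_{\rho_\nu}$, and $\exp(\pm(f-\hat f))$ has norm $1$ there. Thus
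\[G=\alpha_\nu\circ\exp(f-\hat f):L_{\rho_\nu}\longrightarrow L_\rho\]
has norm at most $1$ and has an isometric right inverse. It satisfies $GD_i=p^\nu\hat D_i^{\sigma^\nu}G$. Let $\Psi_\nu(\gamma)$ be the matrix with columns $\langle Gt^b\rangle_\gamma$. Then $\|\Psi_\nu\|_{r'}\leq1$, and
\[\langle Gh\rangle_\gamma=\Psi_\nu(\gamma)[h]_{p^\nu\gamma}\qquad(h\in K_0[M]).\]
Taking $h=t^{p^\nu v+b}$ and using \eqref{commute}, we obtain \eqref{intertwine}.

To bound the inverse, take $\rho=p^{7/8}$, and choose $h_b\in L_{\rho_\nu}$ of norm at most $p^d$ with $Gh_b=t^b$. Let $h_b'$ be the part of $h_b$ of degree at most $8p^3(d+1)$. Since $r'_\nu/\rho_\nu=p^{-1/(8p^\nu)}$, the difference $h_b-h'_b$ has norm at most $p^{-1}$ in $L_{r'_\nu}$. Since $\rho_\nu\geq p^{-1}$, the coefficients of $h'_b$ have absolute value at most $p^A$. The vectors $[t^u]_\gamma$ have entries in $W[\gamma]$. So the matrix $U$ with columns $[h'_b]_{p^\nu\gamma}$ satisfies $\|U\|_{r'}\leq p^A$ and $\|\Psi_\nu U-1\|_{r'}\leq p^{-1}$. The lemma follows.
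\end{proof}

\begin{prop}\label{Phi}
The matrix $\Phi=(\Psi_2^\sigma)^{-1}\Psi_3$ has the following properties.
\begin{itemize}
\item[(i)] We have $\|\Phi\|_{r'}\leq p^A$ and $\Phi(0)_{0,0}=1$. The entry $\Phi_{b',b}$ vanishes unless $pb'\equiv b\bmod\Lambda$.
\item[(ii)] For every $v\in M$,
\[\Phi(\gamma)\,C_{p^3v}(p^3\gamma)=\varpi^{p^2|v|}\,C^\sigma_{p^2v}(p^2\gamma)\,\Phi(\gamma+v).\]
\item[(iii)] We have $P(T)=\det\bigl(1-T\,\Phi(0)^{\sigma^{a-1}}\cdots\Phi(0)^\sigma\Phi(0)\bigr)$.
\end{itemize}
\end{prop}
\begin{proof}
The bound in (i) follows from Lemma \ref{Psi}. The constant term vanishes on the images of the $D_i$ and the $\hat D_i$, and $G$ preserves it. So the row of $\Psi_\nu(0)$ indexed by $0$ is $(1,0,\ldots,0)$, and the same holds for $\Phi(0)$. The operators $D_i$ and $\hat D_i$ preserve the grading by $\Z^d/\Lambda$, while $\alpha$ divides it by $p$. This proves (i).

The matrices $\Psi_2^\sigma$ and $\Psi_3$ satisfy \eqref{intertwine} with the same $\hat C_v$, that of $f^{\sigma^3}$. Eliminating it gives (ii).

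Let $\mathbf a$ be the matrix of the map induced by $\alpha$ from $\hat H$ to $\hat H^\sigma$. Then $\Psi_3(0)=\mathbf a^{\sigma^2}\Psi_2(0)$. So the product in (iii) is conjugate to $\mathbf a^{\sigma^{a+1}}\cdots\mathbf a^{\sigma^2}$. This is a cyclic permutation of the product that gives the matrix of $\alpha_a$. Now (iii) follows from \eqref{trace}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

\subsection{Rigidity in characteristic $p$}
We cannot store a power series in $d$ variables, so we restrict the equations of Proposition \ref{Phi}(ii) to planes. We first describe which planes suffice.

Let $\bar f$ be the reduction of $f^{\sigma^3}$. Put $\Gamma_i=-\bar f_i$. The ring $\overline\F[M]$ is free over $\overline\F[\Gamma_0,\ldots,\Gamma_n]$ with basis $B$. Let $\bar C_v(\Gamma)$ be the matrix of multiplication by $t^v$. We call a matrix \emph{block diagonal} if its $(b',b)$ entry vanishes unless $b'\equiv b\bmod\Lambda$.

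\begin{defn}\label{rigid}
Let $\cV\subset M$ be finite, let $\Omega$ be an algebraically closed field containing $\F$, and let $c\in\Omega^d$. Consider the families $(E_v)_{v\in\cV}$ of block diagonal matrices over $\Omega[x]$, of degree at most $e$, such that
\begin{itemize}
\item[(a)] $E_v$ commutes with $\bar C_v(c+xv)$;
\item[(b)] the characteristic polynomial of $E_v$ does not depend on $x$;
\item[(c)] $E_v(0)$ does not depend on $v$, and its $(0,0)$ entry is zero.
\end{itemize}
The pair $(\cV,c)$ is \textbf{$e$-rigid} if the only such family is zero, and $\det\bar C_v(c)\neq0$ for all $v\in\cV$.
\end{defn}

\begin{prop}\label{random}
Choose $k_1,\ldots,k_d$ independently and uniformly in $\{1,\ldots,4V^2(N+V+1)\}$, and put
\[\cV=\{k_1w_1+\cdots+k_dw_d+u\ :\ u\in\cH_N\cup\{0\}\}.\]
Choose $c$ uniformly in $\F^d$. If $\log\#\F$ exceeds an explicit polynomial in $e,d,N,V$, then $(\cV,c)$ is $e$-rigid with probability at least $1/2$.
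\end{prop}
\begin{proof}
The set $\cV$ generates $\Z^d$. Put $\cK=\overline\F(\Gamma)$, and let $\cK'$ be the fraction field of $\overline\F[\Lambda]$. It is an extension of $\cK$ of degree at most $V$. Let $\Omega$ be an algebraic closure of $\cK$, and let $\Sigma$ be the set of $\cK$-embeddings $\cK'\to\Omega$. In this proof, $\bar\lambda_j$ denotes the coefficients of $\bar f$.

\smallskip
\textbf{Claim 1.} The extension $\cK'/\cK$ is separable.

By the Cauchy--Binet formula,
\[\det(\theta_i\theta_k\bar f)_{i,k}=\sum_{\#I=d}\det(w_j:j\in I)^2\prod_{j\in I}\bar\lambda_jt^{w_j}.\]
Choose a real linear form with distinct values on the $w_j$. Among the subsets of the $w_j$ that are bases of $\F_p^d$, exactly one has minimal total value, by the greedy algorithm. Its monomial cannot cancel, so the determinant is nonzero. Hence $\overline\F(t_0,\ldots,t_n)$ is separable over $\cK$.

\smallskip
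\textbf{Claim 2.} With probability at least $3/4$, we have $\cK'=\cK(t^{mv})$ for all $v\in\cV$.

Let $\iota,\iota'\in\Sigma$, and suppose that the group $\{u\in\Lambda:\iota(t^u)=\iota'(t^u)\}$ has rank $d$. Then $\iota'(t^u)=\zeta(u)\iota(t^u)$ for a character $\zeta:\Lambda\to\overline\F^\ast$. Since $\bar f\in\cK$, we get $\sum_j\bar\lambda_j(\zeta(w_j)-1)t^{w_j}=0$. Thus $\zeta=1$ and $\iota=\iota'$. It follows that $t^{mv}$ separates the elements of $\Sigma$ unless $v$ lies on one of at most $V^2$ hyperplanes. Each of the at most $N+V+1$ elements of $\cV$ lies on a given hyperplane with probability at most $1/(4V^2(N+V+1))$. This proves the claim.

\smallskip
Fix a set $\cV$ for which the conclusion of Claim 2 holds.

\smallskip
\textbf{Claim 3.} For the generic point $c=\Gamma\in\Omega^d$, the pair $(\cV,c)$ is $e$-rigid.

The determinants are nonzero, since $\overline\F[M]$ is a domain. Let $(E_v)$ satisfy (a)--(c), and fix a class $\chi\in\Z^d/\Lambda$. The span of the monomials of class $\chi$, tensored with $\cK$, is a one-dimensional $\cK'$-vector space. The substitution $\Gamma\mapsto c+xv$ makes the local ring $\Omega[x]_{(x)}$ a $\cK$-algebra. Over this ring, the block of $\chi$ is a free module of rank one over the finite \'etale algebra
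\[\mathcal Q_v=\cK'\otimes_\cK\Omega[x]_{(x)},\]
which is generated by $t^{mv}$. The corresponding block $E_{v,\chi}$ of $E_v$ commutes with $\bar C_v^m=\bar C_{mv}$. So it is multiplication by an element of $\mathcal Q_v$. By (b) this element is algebraic over $\Omega$, and hence constant on each connected component of $\operatorname{Spec}\mathcal Q_v$. Its reduction modulo $x$ is a function $\phi:\Sigma\to\Omega$. By (c), $\phi$ does not depend on $v$.

We show that $\phi$ is constant. Choose $v_0,\ldots,v_n\in\cV$ forming a basis of $\F_p^d$, and let $\Gamma'_0,\ldots,\Gamma'_n$ be the dual linear coordinates. Let $\cK_i=\overline\F(\Gamma'_k:k\neq i)$, and let $\cK_i^s$ be its separable closure in $\Omega$. Then $\mathcal Q_{v_i}$ is a localization of the regular ring $\cK'\otimes_{\cK_i}\Omega$, whose idempotents are defined over $\cK_i^s$. So $\phi$ is invariant under the subgroup of $\operatorname{Aut}(\Omega/\cK)$ that fixes $\cK_i^s$.

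Let $\cK''$ be a finite extension of $\cK$ contained in every $\cK_i^s\cK$. View $\cK$ as the function field of $(\mathbb P^1)^d$ with coordinates $\Gamma'_i$. Every prime divisor dominates the projection that forgets some factor $i$. It then defines a place of $\cK/\cK_i$, at which the constant field extension $\cK_i^s\cK$ is unramified. By purity of the branch locus, $\cK''$ defines an \'etale cover of $(\mathbb P^1)^d$. This variety is simply connected, so $\cK''=\cK$. The $d$ subgroups above therefore generate a dense subgroup of $\operatorname{Aut}(\Omega/\cK)$. Such a subgroup is transitive on $\Sigma$, so $\phi$ is constant.

Thus $E_{v,\chi}$ is a scalar $s_\chi\in\Omega$ independent of $v$. The invertible matrix $\bar C_v$ maps the block of $\chi$ to that of $\chi+v$, so (a) gives $s_\chi=s_{\chi+v}$. Since $\cV$ generates $\Z^d$, all the $s_\chi$ are equal. They vanish by (c). This proves Claim 3.

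\smallskip
Finally, regard $c$ and the coefficients $E_\nu$ of the matrices $E_v$ as unknowns. Adjoin further unknowns $z_\nu$ and the equation $\sum_\nu z_\nu E_\nu=1$. Together with (a)--(c), this is a system of equations of degree at most $d_1=V+d+\max_{v\in\cV}|v|$ in at most $n_1=d+2(e+1)V^2\#\cV$ unknowns. By Claim 3, the projection of its zero set to the space of $c$ is not dense. By the B\'ezout inequality \cite{Hei83}, the projection lies in a hypersurface of degree at most $d_1^{n_1}$. The product of the determinants $\det\bar C_v$ has degree at most $Vd_1\#\cV$. If $\#\F\geq4(d_1^{n_1}+Vd_1\#\cV)$, the Schwartz--Zippel lemma shows that a random $c\in\F^d$ avoids both hypersurfaces with probability at least $3/4$.
\end{proof}

\subsection{The linear system}\label{system}
Fix a target precision $\mu\geq1$, a finite set $\cV\subset M$, and a point $c\in W^d$ with reduction $\bar c$. Put
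\begin{gather*}
\mu_1=\mu+2A+d,\qquad e_1=4(\mu_1+2A+d),\\
\mu_2=\mu_1+A+d+2p^2\max_{v\in\cV}|v|+Ve_1+2,\qquad e_2=4(\mu_2+A).
\end{gather*}
For a function $h(x,y)$, write $h^+=h(x+1,y)$. We look for matrices $Y_v$ over $K_0[x,y]$ of total degree at most $e_2$, one for each $v\in\cV$, subject to the following conditions.
\begin{itemize}
\item[(S1)] We have $\|Y_v\|_{r'}\leq p^A$, and the $(b',b)$ entry of $Y_v$ vanishes unless $pb'\equiv b\bmod\Lambda$.
\item[(S2)] The matrix $Y_v(0,y)$ does not depend on $v$, and the $(0,0)$ entry of $Y_v(0,0)$ is $1$.
\item[(S3)] With $\gamma=xv+yc$, we have
\[\bigl\|Y_v\,C_{p^3v}(p^3\gamma)-\varpi^{p^2|v|}\,C^\sigma_{p^2v}(p^2\gamma)\,Y_v^+\bigr\|_r\leq p^{-\mu_2}.\]
\end{itemize}

\begin{prop}\label{unique}
\hfill
\begin{itemize}
\item[(i)] The system \textup{(S1)--(S3)} has a solution with $Y_v(0,0)=\Phi(0)$.
\item[(ii)] If $(\cV,\bar c)$ is $e_1$-rigid, then every solution satisfies $Y_v(0,0)\equiv\Phi(0)\bmod p^\mu$.
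\end{itemize}
\end{prop}
\begin{proof}
For (i), truncate $\Phi(xv+yc)$ at total degree $e_2$. The error has norm at most $p^{A-e_2/4}=p^{-\mu_2}$ at radius $r$, and the contiguity matrices in (S3) have norm at most $1$. So (i) follows from Proposition \ref{Phi}.

For (ii), let $(Y_v)$ be a solution. On the plane $\gamma=xv+yc$, put
\[F_v=\Psi_2^\sigma\,Y_v\,\Psi_3^{-1}.\]
This matrix is block diagonal, $\|F_v\|_{r'}\leq p^{2A}$, and $F_v(0,y)$ does not depend on $v$. Let $\mathcal E_v$ be the matrix whose norm is bounded in (S3). By \eqref{intertwine},
\begin{equation}\label{defect}
F_v\hat C_v-\hat C_vF_v^+=\varpi^{-(1+p+p^2)|v|}\,\Psi_2^\sigma\,\mathcal E_v\,(\Psi_3^+)^{-1}.
\end{equation}
Let $h(y)$ be the $(0,0)$ entry of $F_v(0,y)$. Subtracting the scalar $h(y)$ from $F_v$ does not change the left side of \eqref{defect}.

We adjoin $\sqrt p$ to $K_0$ and pass to the basis $(\sqrt p)^{|b|}t^b$, whose elements have norm $1$ in $L_r$. This changes the norm of a matrix by a factor of at most $p^d$. Let $F'_v$ and $\tilde C_v$ be the matrices of $F_v-h(y)$ and $(\sqrt p)^{|v|}\hat C_v$ in this basis.

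A power series with $\|\cdot\|_r\leq1$ has a reduction in $\F[\bar x,\bar y]$, where $\bar x$ and $\bar y$ are the classes of $\sqrt p\,x$ and $\sqrt p\,y$. The shift of $x$ by $1$ does not change the reduction. By Lemma \ref{basis} and its proof, $\|\tilde C_v\|_r\leq1$, and $\tilde C_v$ reduces to $\bar C_v(\bar xv+\bar y\bar c)$.

\smallskip
\textbf{Claim.} We have $\|F'_v\|_r<p^{-\mu_1}$ for all $v\in\cV$.

Suppose not. Divide all the $F'_v$ by one scalar, of absolute value at least $p^{-\mu_1}$, to obtain matrices $E_v$ with $\max_v\|E_v\|_r=1$. Their reductions $\bar E_v$ are not all zero. We have $\|E_v\|_{r'}\leq p^{\mu_1+2A+d}=(r'/r)^{e_1}$, so $\bar E_v$ has total degree at most $e_1$. By \eqref{defect} and the choice of $\mu_2$,
\[\|E_v\tilde C_v-\tilde C_vE_v^+\|_r\leq\epsilon,\qquad\text{where }\epsilon=p^{-Ve_1-2}.\]
In particular, $\bar E_v$ commutes with $\bar C_v(\bar xv+\bar y\bar c)$.

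Since $\det\bar C_v(\bar c)\neq0$, the matrix $\tilde C_v$ is invertible over the valuation ring of the Gauss norm $\|\cdot\|_r$. So $E_v^+$ is within $\epsilon$ of a conjugate of $E_v$ over that ring. Hence every coefficient $\phi=\sum\phi_{ij}x^iy^j$ of the characteristic polynomial of $E_v$ satisfies $\|\nabla\phi\|_r\leq\epsilon$, where $\nabla\phi=\phi^+-\phi$. The operator $\nabla$ has norm at most $r^{-1}$, and $\partial_x=\log(1+\nabla)$. Therefore
\[\|\partial_x\phi\|_r\leq\epsilon\max_{k\geq1}k\,r^{1-k}\leq2\epsilon.\]
For $1\leq i\leq Ve_1$ this gives
\[|\phi_{ij}|\,r^{i+j}\leq2r\epsilon\,|i|^{-1}\leq2r\epsilon\,Ve_1<1.\]
The reduction of $\phi$ has degree at most $Ve_1$. We conclude that the characteristic polynomial of $\bar E_v$ does not depend on $\bar x$.

Choose $y_0\in\overline\F^\ast$ such that the matrices $\bar E_v(y_0x,y_0)$ are not all zero. The $(b',b)$ entry of $\bar C_v$ is homogeneous of degree $|v|+|b|-|b'|$. So, after conjugation by the diagonal matrix with entries $y_0^{|b|}$, these matrices form a nonzero family satisfying (a)--(c) of Definition \ref{rigid}. This contradicts rigidity and proves the claim.

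\smallskip
Evaluating at the origin, we get $|F_v(0,0)-h(0)|\leq p^{d-\mu_1}$. Therefore
\[|Y_v(0,0)-h(0)\Phi(0)|\leq p^{A+d-\mu_1}.\]
The $(0,0)$ entries show that $|1-h(0)|\leq p^{A+d-\mu_1}$. Hence $|Y_v(0,0)-\Phi(0)|\leq p^{2A+d-\mu_1}=p^{-\mu}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\mu=aVA+V(ad+3)$. By Proposition \ref{Phi}, the coefficients of $P(T)$ are integral polynomials of degree at most $aV$ in the conjugates of the entries of $\Phi(0)$, and these entries have absolute value at most $p^A$. So $\Phi(0)$ modulo $p^\mu$ determines $P(T)$ modulo $p^{V(ad+3)}$. By Theorem \ref{AS}, the coefficients of $P(T)$ are integers of absolute value at most $2^Vq^{dV}$. They are thus determined exactly. It remains to compute $\Phi(0)$ modulo $p^\mu$. In what follows, \emph{polynomial} means $(psV)^{O(1)}$.

\smallskip
\textbf{Step 1.} Construct an extension $\F/\F_q$ of polynomial degree that is large enough for Proposition \ref{random} with $e=e_1$. Choose $\cV$ and $\bar c$ as in that proposition. Lift a defining polynomial of $\F$ over $\F_p$ to a monic integral polynomial. It defines a number field $K=\Q(z)$ whose completion at $p$ is $K_0$. Lift $\bar c$ to $c\in\Z[z]^d$.

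\smallskip
\textbf{Step 2.} Put $\mu_3=\mu_2+A+e_2+p^3\max_v|v|+d$. Under (S1), the condition (S3) involves the contiguity matrices and $\varpi$ only modulo $p^{\mu_3}$. The expansion \eqref{expansion} is unique over $W/p^{\mu_3}$, so these matrices depend only on $f$ modulo $p^{\mu_3}$. By Proposition \ref{contiguity}(i), we find admissible polynomials with coefficients in $\Z[z]$ that are congruent to $f$ and to $f^\sigma$ modulo $p^{\mu_3}$.

Proposition \ref{contiguity}(ii) provides a monomial basis over $K$ for the first of them, but we need a basis $B$ over $W$. The class of $t^u$ in $J\otimes K_0$ is given by the coordinates of $[t^u]_0$ with $|b|=|u|$. We construct $B$ degree by degree. The free $W$-module $J_k$ is generated by the monomials $t^{u+b}$ of degree $k$, where $u\in\cH_N$ and $b$ has already been chosen. Gaussian elimination with pivots of least valuation selects a basis among them.

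For both admissible polynomials, Proposition \ref{contiguity}(ii) gives the classes of the $t^b$ with $b\in B$ at any parameter, and hence the change of basis to $B$. We evaluate at a grid of integral points $(x,y)$ and interpolate over $K$. This yields $C_{p^3v}(p^3\gamma)$ and $C^\sigma_{p^2v}(p^2\gamma)$ modulo $p^{\mu_3}$ on each plane $\gamma=xv+yc$. The time is polynomial, because $p^3|v|$ is.

\smallskip
\textbf{Step 3.} Write each coefficient of degree $k$ of $Y_v$ as $p^{\lceil3k/4\rceil-A}$ times an unknown element of $W$, and use (S1) and (S2) to eliminate unknowns. Then (S3) becomes a system of linear congruences of polynomial size over $W/p^{\mu_3}$. We solve it by Smith normal form, and test whether all solutions have the same value at the origin modulo $p^\mu$. If they do, this value is $\Phi(0)$ modulo $p^\mu$ by Proposition \ref{unique}(i), and we output $P(T)$. Otherwise we return to Step 1.

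\smallskip
Each round takes polynomial time. By Propositions \ref{random} and \ref{unique}(ii), it succeeds with probability at least $1/2$.
\end{proof}

\begin{thebibliography}{TGKT20}

\bibitem[AS89]{AS89} A. Adolphson and S. Sperber, \emph{Exponential sums and Newton polyhedra: cohomology and estimates}, Ann. of Math. \textbf{130} (1989), 367--406.

\bibitem[BC04]{BC04} F. Baldassarri and M. Cailotto, \emph{$p$-adic formulas and unit root $F$-subcrystals of the hypergeometric system}, arXiv:math/0409207.

\bibitem[BG06]{BG06} E. Bombieri and W. Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem[Bor04]{Bor04} A. Borodin, \emph{Isomonodromy transformations of linear systems of difference equations}, Ann. of Math. \textbf{160} (2004), 1141--1182.

\bibitem[COS21]{COS21} P. Candelas, X. de la Ossa and D. van Straten, \emph{Local zeta functions from Calabi--Yau differential equations}, arXiv:2104.07816.

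\bibitem[CDV06]{CDV06} W. Castryck, J. Denef and F. Vercauteren, \emph{Computing zeta functions of nondegenerate curves}, Int. Math. Res. Pap. (2006), arXiv:math/0607308.

\bibitem[CHK19]{CHK19} E. Costa, D. Harvey and K. S. Kedlaya, \emph{Zeta functions of nondegenerate hypersurfaces in toric varieties via controlled reduction in $p$-adic cohomology}, ANTS XIII, Open Book Ser. \textbf{2} (2019), 221--238.

\bibitem[Dwo83]{Dw83} B. Dwork, \emph{On the Boyarsky principle}, Amer. J. Math. \textbf{105} (1983), 115--156.

\bibitem[Dwo90]{Dw90} B. Dwork, \emph{Generalized hypergeometric functions}, Oxford University Press, 1990.

\bibitem[GKZ94]{GKZ94} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[Har15]{Har15} D. Harvey, \emph{Computing zeta functions of arithmetic schemes}, Proc. Lond. Math. Soc. \textbf{111} (2015), 1379--1401.

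\bibitem[Hei83]{Hei83} J. Heintz, \emph{Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci. \textbf{24} (1983), 239--277.

\bibitem[Hoc72]{Hoc72} M. Hochster, \emph{Rings of invariants of tori, Cohen--Macaulay rings generated by monomials, and polytopes}, Ann. of Math. \textbf{96} (1972), 318--337.

\bibitem[Ked22]{Ked22} K. S. Kedlaya, \emph{Frobenius structures on hypergeometric equations}, Contemp. Math. \textbf{779} (2022), 133--158.

\bibitem[Kou76]{Kou76} A. G. Kouchnirenko, \emph{Poly\`edres de Newton et nombres de Milnor}, Invent. Math. \textbf{32} (1976), 1--31.

\bibitem[Lau04]{Lau04} A. G. B. Lauder, \emph{Counting solutions to equations in many variables over finite fields}, Found. Comput. Math. \textbf{4} (2004), 221--267.

\bibitem[LW08]{LW08} A. G. B. Lauder and D. Wan, \emph{Counting points on varieties over finite fields of small characteristic}, Algorithmic number theory, MSRI Publ. \textbf{44} (2008), 579--612.

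\bibitem[LZ26]{LZ26} C. Liu and H. Zhang, \emph{A comparison theorem for $p$-adic GKZ hypergeometric $\mathcal D$-modules and complexes}, arXiv:2610.12918.

\bibitem[OT15]{OT15} K. Ohara and N. Takayama, \emph{Pfaffian systems of $A$-hypergeometric systems II: holonomic gradient method}, arXiv:1505.02947.

\bibitem[PT15]{PT15} S. Pancratz and J. Tuitman, \emph{Improvements to the deformation method for counting points on smooth projective hypersurfaces}, Found. Comput. Math. \textbf{15} (2015), 1413--1464.

\bibitem[Sai92]{Sai92} M. Saito, \emph{Parameter shift in normal generalized hypergeometric systems}, T\^ohoku Math. J. \textbf{44} (1992), 523--534.

\bibitem[SST99]{SST99} M. Saito, B. Sturmfels and N. Takayama, \emph{Hypergeometric polynomials and integer programming}, Compositio Math. \textbf{115} (1999), 185--204.

\bibitem[Som04]{Som04} M. Sombra, \emph{The height of the mixed sparse resultant}, Amer. J. Math. \textbf{126} (2004), 1253--1260.

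\bibitem[SV13]{SV13} S. Sperber and J. Voight, \emph{Computing zeta functions of nondegenerate hypersurfaces with few monomials}, LMS J. Comput. Math. \textbf{16} (2013), 9--44.

\bibitem[TGKT20]{TGKT20} Y. Tachibana, Y. Goto, T. Koyama and N. Takayama, \emph{Holonomic gradient method for two-way contingency tables}, Algebraic Statistics \textbf{11} (2020), 125--153.

\bibitem[Tui19]{Tui19} J. Tuitman, \emph{Computing zeta functions of generic projective hypersurfaces in larger characteristic}, Math. Comp. \textbf{88} (2019), 439--451.

\end{thebibliography}
\end{document}
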